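# Finite-Sample Sensitivity Analysis under Simultaneous Violations of Unconfoundedness, Overlap and Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses for observational studies relax unconfoundedness and, more recently, overlap. They usually keep a third assumption, that the units are independent. We show that it can be removed. We place the sensitivity model on each unit's treatment probability given its hidden confounders and the data of all other units. We assume no clusters, network, ordering or mixing condition. For bounded outcomes, we give an explicit p-value that is valid at every sample size. For bounded or unbounded outcomes, we find the exact worst-case limit of the usual studentized statistic: the normal tail $1-\Phi(w)$ is replaced by $\phi(w)/\{\phi(w)+w\Phi(w)\}$. Thus the critical value 1.960 becomes 2.029. No smaller value is valid, and no test keeps all the local power available under independence. To first order, however, dependence costs nothing. A second procedure, valid simultaneously over all sensitivity models, attains the sharp bounds and the optimal error exponent of independent sampling.

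**Keywords**: dependent assignment; full conditional propensity score; extreme confounding; overlap weights; self-normalized sums

## 1. Introduction

The standard analysis of an observational study makes three assumptions about treatment assignment. It is unconfounded given the covariates, either treatment is possible for every unit, and the units are independent. The first two identify the effect (Rosenbaum and Rubin 1983), and the third supplies the standard error.

The third is no safer than the others. Patients compete for beds, physicians imitate their colleagues, and the investigator seldom observes who influences whom. Dependence can itself destroy overlap. When a ward is full, a patient's treatment is forced, and which patients are forced depends on how the others were treated.

Sensitivity analysis addresses the first two assumptions. Rosenbaum (2002) and Tan (2006) bounded the effect of a hidden confounder on the odds of treatment. Zhao, Small and Bhattacharya (2019) gave bootstrap inference for Tan's model, and Dorn and Guo (2023) found its sharp bounds. Bonvini and Kennedy (2022) and Wu and Li (2025) allowed a proportion of units to be arbitrarily confounded. Cui and Li (2025) combined these relaxations in a robust marginal sensitivity model, under which overlap may also fail. All of these analyses take the units, or the matched sets, to be independent.

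Work on dependent data generally replaces independence with other structure, such as known clusters (VanderWeele, Tchetgen Tchetgen and Halloran 2014) or a known network (Tchetgen Tchetgen, Fulcher and Shpitser 2021). Owusu and Avila Márquez (2026) use dependence among assignments as a sensitivity parameter under interference. Central limit theorems for conditionally centered sums avoid mixing conditions (Comets and Janžura 1998; Deb 2025), but they require local or smooth interactions. If every unit obeys a fixed bound whatever the others do, revealing the units one at a time gives a supermartingale. That argument does not cover a bound on a proportion or an average, because the identity of the exceptional units can then depend on the data.

In this paper, we conduct inference when the sensitivity model is the only restriction on dependence. There are three main results.

1. An explicit p-value gives confidence bounds that are valid in finite samples.
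2. The worst-case null tail of the studentized statistic is asymptotically $\phi(w)/\{\phi(w)+w\Phi(w)\}$, and our p-value is asymptotically exact at every level. The worst case occurs within the robust marginal sensitivity model.
3. A mixture procedure is valid simultaneously over all sensitivity models. It attains the sharp bound and the optimal error exponent of the independent problem.

These results rest on a new inequality for dependent random variables. The closest earlier work concerns the means of nonnegative variables. Vlassis and Thomas (2026) proved that the test of Gaffke (2005) is valid for independent variables whose means are each at most one. Ming et al. (2026) proved a bound for optimized betting products of variables that are each valid given all the others, and extended it to means bounded on average. Their test has asymptotic critical value $\sqrt{2\log(1/\alpha)}$. Our condition restricts only the random sum of the conditional means, and our critical value is the smallest that this condition permits.

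## 2. Framework and notation

### 2.1. Potential outcomes, covariates, and treatment assignment

Unit $i=1,\dots,n$ has covariates $X_i$, hidden confounders $U_i$, treatment $Z_i\in\{0,1\}$, and potential outcomes $Y_i(1),Y_i(0)$. We observe $O_i=(X_i,Z_i,Y_i)$, where $Y_i=Y_i(Z_i)$, and write $O_{-i}=(O_j)_{j\ne i}$. All variables take values in standard Borel spaces. For a law $Q$, we write $Qf=\int f\,dQ$.

The joint law $\mathbb P$ of the units is arbitrary. It may be a conditional law, given a planning sample or given all covariates and potential outcomes. Under interference, $Y_i(z)$ is the outcome when unit $i$ receives $z$ and the others keep their realized treatments.

**Assumption 1.** $Z_i\perp\!\!\!\perp (Y_i(1),Y_i(0))\mid X_i,U_i,O_{-i}$ for every $i$.

This holds automatically if $U_i$ includes the potential outcomes. Define the full conditional propensity score and the *type* of unit $i$ by
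$$
e_i=\mathbb P(Z_i=1\mid X_i,U_i,O_{-i}),\qquad \omega_i=(X_i,e_i,Y_i(1),Y_i(0)).
$$
In place of a superpopulation, we use the random laws
$$
\bar Q=\frac1n\sum_{i=1}^n\mathrm{Law}(\omega_i\mid O_{-i}),\qquad
\bar P=\frac1n\sum_{i=1}^n\mathrm{Law}(O_i\mid O_{-i}).
$$
For i.i.d. units, these are the population laws. If everything except the assignment is fixed, $\bar Q$ is the empirical distribution of the types.

For a type $\omega=(x,e,y_1,y_0)$ and a function $f$ of the observed data, let
$$
Kf(\omega)=e f(x,1,y_1)+(1-e)f(x,0,y_0).
$$
Conditioning on $(X_i,U_i,Y_i(1),Y_i(0),O_{-i})$ and using Assumption 1 gives
$$
\bar Pf=\bar Q(Kf) \tag{1}
$$
whenever the $f(O_i)$ are integrable. We abbreviate this as $\bar P=\bar QK$. Assumption 1 is maintained throughout.

### 2.2. Robust marginal sensitivity model for dependent units

**Assumption 2.** For a given vector $c=(c_1,\dots,c_r)$ of bounded functions of $(x,e)$, we have $\bar Qc_j\le0$ almost surely for each $j$.

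Our leading case is as follows. Fix a reference propensity score $\pi(x)\in(0,1)$, and let
$$
B_\Lambda=\{(x,e):|\operatorname{logit}e-\operatorname{logit}\pi(x)|>\log\Lambda\},\qquad c=1_{B_\Lambda}-\delta. \tag{2}
$$
At most a proportion $\delta$ of the units are then confounded by more than a factor $\Lambda$. These units may have $e_i\in\{0,1\}$, and which units they are may depend on the data.

For i.i.d. units, (2) is the whole-population model of Cui and Li (2025). Their model with separate bounds in the two arms corresponds to the two constraints $e(1_{B_{\Lambda_1}}-\delta_1)$ and $(1-e)(1_{B_{\Lambda_0}}-\delta_0)$. Assumption 2 treats dependence in the same way as confounding: both matter only through how far they move $e_i$ from $\pi(X_i)$.

### 2.3. Weighted average treatment effects

For a bounded weight $h(x,e)\ge0$ with $\bar Qh>0$ almost surely, define
$$
\tau_h=\frac{\bar Q\{h\,(y_1-y_0)\}}{\bar Qh},
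$$
assuming that $h(X_i,e_i)\{Y_i(1)-Y_i(0)\}$ is integrable. The choice $h=1$ gives the average treatment effect. The choice $h=e(1-e)$ gives the overlap-weighted effect of Li, Morgan and Zaslavsky (2018), which is the target of Cui and Li (2025).

The effect $\tau_h$ is nonrandom in each of the following cases:

- the units are independent;
- the individual effects are constant;
- $h=1$ and the potential outcomes are fixed.

In general it varies with the data, and our lower confidence bounds are for its essential supremum $\tau_h^+$. Replacing $Y$ by $-Y$ gives upper bounds for its essential infimum. We obtain the lower bounds by testing
$$
\mathcal N_\tau:\quad\text{Assumption 2 holds, and }\ \bar Q\{h\,(y_1-y_0-\tau)\}\le0\ \text{ almost surely.}
$$

## 3. Scores for sensitivity analysis

Call a measurable function $f$ of the observed data a *valid score* for $\mathcal N_\tau$ if, for some $\nu\in[0,\infty)^r$,
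$$
Kf(\omega)\le h(x,e)(y_1-y_0-\tau)+\nu^\top c(x,e)\quad\text{for every type }\omega. \tag{3}
$$
This use of weak duality is familiar for independent data (Dorn and Guo 2023; Ji, Lei and Spector 2023). With bounded outcomes, any bounded function becomes a valid score after subtracting a constant.

For the overlap weight, there is an explicit family that also allows unbounded outcomes. For a bounded function $g(x,e)$ that is continuous in $e$, let
$$
f_\tau(x,z,y)=\inf_{0\le e\le1}\big[(z-e)\{y-\tau z-g(x,e)\}+\nu^\top c(x,e)\big]. \tag{4}
$$
Under (2), if $g$ depends only on $x$, the infimum is attained at $0$, at $1$, or at an endpoint of the permitted interval for $e$. The quantities $g$, $\nu$ and $\pi$ may be fitted by any method on a planning sample, on which we then condition.

**Proposition 1.** The score (4) is valid for $h=e(1-e)$. If $\mathcal N_\tau$ holds and $f$ is any valid score with integrable $f(O_i)$, then
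$$
\sum_{i=1}^n\mathbb E\{f(O_i)\mid O_{-i}\}\le0\quad\text{almost surely.} \tag{5}
$$

Individual terms of (5) can be large and positive, and their signs can depend on the other units. The next section shows that (5) alone is enough for inference.

## 4. Inference from a bound on the sum of conditional means

Let $T_1,\dots,T_n$ be integrable random variables, and let $\mathcal G_i$ be any $\sigma$-field containing $\sigma(T_j:j\ne i)$. Write
$$
M=\sum_{i=1}^n\mathbb E(T_i\mid\mathcal G_i),\qquad S=\sum_{i=1}^nT_i,\qquad V=\sum_{i=1}^nT_i^2,\qquad W=\frac S{\sqrt V},
$$
with $W=0$ if $V=0$.

### 4.1. A finite-sample p-value

For $t\in[-1,\infty)^n$, define
$$
J(t)=\min_{1\le i\le n}\int_0^1(1-\lambda)\prod_{j\ne i}(1+\lambda t_j)\,d\lambda,\qquad
p(t)=\frac1{1+\big(\sum_it_i\big)_+J(t)}. \tag{6}
$$
The minimum is attained at a largest coordinate, so computing $p$ takes a single one-dimensional integral.

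**Theorem 1.** Let $\alpha\in(0,1)$.

(i) If $T_i\ge-1$ for all $i$ and $M\le0$ almost surely, then
$$
\mathbb P\{p(T)\le\alpha\}\le\alpha\qquad\text{and}\qquad\mathbb E\prod_{i=1}^n(1+T_i)\le1.
$$

(ii) If $|T_i|\le1$ for all $i$, then, with no condition on $M$,
$$
\mathbb P\{p(T)\le\alpha\}\le\alpha+2\,\mathbb EM_+.
$$

The integral of $\prod_j(1+\lambda t_j)$ over $\lambda$ is Kaplan's test statistic (Stark 2020). For nondegenerate bounded variables and bounded $W$, it is of order $n^{-1/2}$. The factor $\sum_it_i$ in (6) recovers this loss. The proof uses a conditional covariance identity in the manner of Stein's method (Chatterjee 2007). Its new ingredient is a multiplier that increases up to the rejection region and then drops.

### 4.2. The worst-case distribution of the studentized sum

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Define
$$
H(w)=\frac{\phi(w)}{\phi(w)+w\Phi(w)}\quad(w\ge0),\qquad H(w)=1\quad(w<0).
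$$
This function also arises as a limiting delay probability in queues (Halfin and Whitt 1981). It is strictly decreasing on $[0,\infty)$, and it exceeds $1-\Phi$ by Mills' inequality. Hence $w_\alpha=H^{-1}(\alpha)$ is positive and exceeds $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Proposition 2.** As $v\to\infty$, the difference $p(t)-H(W)$ tends to zero uniformly over all $n$ and all $t\in[-1,1]^n$ with $V\ge v$. Here $V$ and $W$ are computed from $t$.

The next theorem concerns triangular arrays and requires no boundedness.

**Theorem 2.** Suppose that $\mathbb EM_+=o(\sqrt n)$, that $n/V=O_{\mathbb P}(1)$, and that
$$
\frac1n\sum_{i=1}^n\mathbb E\big(T_i^2\,1\{|T_i|>\eta\sqrt n\}\big)\to0\quad\text{for every }\eta>0.
$$
Then $\limsup_n\mathbb P(W\ge w)\le H(w)$ for every $w>0$.

The bound is attained, and some loss relative to independence is unavoidable for any test.

**Theorem 3.** Let $\mathcal M_n$ be the set of laws on $\{-1,1\}^n$ under which $M\le0$ almost surely, with $\mathcal G_i=\sigma(T_j:j\ne i)$.

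(i) For every $w>0$ and $\alpha\in(0,1)$,
$$
\sup_{\mathbb P\in\mathcal M_n}\mathbb P(W\ge w)\to H(w),\qquad
\sup_{\mathbb P\in\mathcal M_n}\mathbb P\{p(T)\le\alpha\}\to\alpha.
$$

(ii) Fix $\mu>0$, and consider any sequence of tests, possibly randomized, with level $\alpha$ on $\mathcal M_n$. Against i.i.d. signs with mean $\mu/\sqrt n$, the limit superior of its power is strictly less than $\Phi(\mu-z_\alpha)$, which is the limiting power of the usual test.

The extremal law agrees with fair coin tossing, up to normalization, below the threshold. It places its remaining mass at the threshold, on configurations in which every coordinate is nearly determined by the others.

## 5. Confidence bounds for weighted treatment effects

### 5.1. Bounds under a given sensitivity model

For each $\tau$, choose a valid score $f_\tau$, and let $W_\tau$ be the studentized sum of the $f_\tau(O_i)$. If $|f_\tau|\le C_\tau$ for a known $C_\tau>0$, let
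$$
p_\tau=p\big(f_\tau(O_1)/C_\tau,\dots,f_\tau(O_n)/C_\tau\big).
$$
The score (4) has such a bound whenever the outcome has a known bounded range. Define
$$
L=\inf\{\tau:p_\tau>\alpha\},\qquad L'=\inf\{\tau:W_\tau<w_\alpha\}.
$$

**Theorem 4.** Suppose that Assumptions 1 and 2 hold.

(i) For bounded scores, $\mathbb P(L>\tau_h^+)\le\alpha$ at every sample size.

(ii) Let $h=e(1-e)$ and use (4). Suppose that $g$, $\nu^\top c$ and $\tau_h^+$ are bounded uniformly in $n$, that the $Y_i^2$ are uniformly integrable, and that $n/\sum_if_{\tau_h^+}(O_i)^2=O_{\mathbb P}(1)$. Then $\limsup_n\mathbb P(L'>\tau_h^+)\le\alpha$.

(iii) Let $h=e(1-e)$, and consider model (2) with $\pi=1/2$, any $\Lambda\ge1$ and any $\delta\in[0,1/2)$. There is a bounded score of the form (4) for which the worst-case value of $\mathbb P(W_0\ge w)$ under $\mathcal N_0$ tends to $H(w)$, for every $w>0$. There are also i.i.d. local alternatives against which the test $W_0>z_\alpha$ has strictly greater limiting power than every level-$\alpha$ test of $\mathcal N_0$.

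By Proposition 2, the finite-sample test is asymptotically the studentized test with critical value $w_\alpha$. Finite-sample validity therefore has no further asymptotic cost.

For uniformly bounded scores, Theorem 2 tolerates a failure of (5) with probability $o(n^{-1/2})$. This order cannot be improved. In particular, it is not enough to assume the sensitivity model only at the realized data.

**Proposition 3.** For every $w>0$, there are studies with fixed outcomes $Y_i(1)=Y_i(0)\in\{-1,1\}$ that have the following two properties for large $n$. With probability $1-O(n^{-1/2})$, every $e_i$ equals $1/2$. With probability one, $W_0\ge w$ for the score $(z-1/2)y$, which is valid for $\Lambda=1$, $\delta=0$ and $\pi=1/2$.

### 5.2. Simultaneous and sharp sensitivity analysis

We next give a procedure that needs no planning sample. Suppose that $X_i$ lies in a compact metric space and $Y_i$ in a compact interval. Let $\psi_1,\psi_2,\dots$ be dense, in the uniform norm, among the continuous functions of $(x,z,y)$. For a set $\mathcal P$ of laws of one observation, define
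$$
E_n(\mathcal P)=\sum_{k\ge1}2^{-k}\prod_{i=1}^n\frac{\exp\psi_k(O_i)}{\sup_{P'\in\mathcal P}P'\exp\psi_k},\qquad E_n(\emptyset)=\infty.
$$
For independent data, such products and their relation to the Kullback–Leibler divergence are well known (Csiszár 1984; Grünwald, de Heide and Koolen 2024). Theorem 1 makes them valid under dependence.

By (1), the hypothesis $\mathcal N_\tau$ implies that $\bar P$ lies almost surely in
$$
\mathcal P_\tau=\big\{QK:\ Qc\le0,\ \ Q\{h\,(y_1-y_0-\tau)\}\le0\big\}.
$$
Set
$$
L^*=\inf\{\tau:E_n(\mathcal P_\tau)<1/\alpha\},\qquad\tau_{\rm sharp}(P)=\inf\{\tau:P\in\mathcal P_\tau\}.
$$
Every law $Q$ of types arises from an i.i.d. study, by taking $U=e$. Thus $\tau_{\rm sharp}(P)$ is the sharp lower bound for an investigator who knows $P$ and also assumes independence. It equals $-\infty$ if a compatible $Q$ has $Qh=0$, in which case the effect may be undefined.

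**Theorem 5.** Let $P_n$ be the empirical distribution of the $O_i$.

(i) Under any joint law, with probability at least $1-\alpha$, we have $E_n(\mathcal P)<1/\alpha$ simultaneously for all sets $\mathcal P$ that contain $\bar P$ almost surely. On this event, $L^*\le\tau_h^+$ for all weights $h$ and all sensitivity models that hold.

(ii) If $\mathcal P$ is convex and weakly compact, then along any data sequence with $P_n\to P$ weakly,
$$
\liminf_n\frac1n\log E_n(\mathcal P)\ge\inf_{P'\in\mathcal P}\mathrm{KL}(P\,\|\,P').
$$
This exponent is optimal. If $p_n$ is any p-value that is valid for i.i.d. sampling from each member of $\mathcal P$, then $\limsup_nn^{-1}\log(1/p_n)$ is at most the right-hand side, almost surely under i.i.d. sampling from $P$.

(iii) If $h$ is continuous and each $c_j$ is lower semicontinuous, then $\liminf_nL^*\ge\tau_{\rm sharp}(P)$ along any data sequence with $P_n\to P$ weakly.

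Part (iii) covers both versions of the robust marginal sensitivity model when $\pi$ is continuous. By part (i), the investigator may choose $\Lambda$, $\delta$, $h$ and $\pi$ after seeing the data.

## 6. Illustration

Fix the covariates and potential outcomes, and suppose that treatments influence one another through
$$
\mathbb P(Z=z)\propto\exp\Big\{\theta^\top z+\tfrac12\big(z-\tfrac12\mathbf 1\big)^\top D\big(z-\tfrac12\mathbf 1\big)\Big\}.
$$
Here $D$ is symmetric, has zero diagonal, and has operator norm at most $\rho$. Both $\theta$ and $D$ are unknown and may depend on the potential outcomes. Then
$$
\operatorname{logit}e_i=\theta_i+\big[D(Z-\tfrac12\mathbf 1)\big]_i,\qquad\big\|D(Z-\tfrac12\mathbf 1)\big\|^2\le\rho^2n/4.
$$
For every assignment, the peer term therefore exceeds $\gamma$ in absolute value for at most a proportion $\rho^2/(4\gamma^2)$ of the units. Suppose also that $|\theta_i-\operatorname{logit}\pi(X_i)|\le\gamma_0$ for all but a proportion $\delta_0$ of the units. Then (2) holds with
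$$
\Lambda=\exp(\gamma_0+\gamma),\qquad\delta=\delta_0+\rho^2/(4\gamma^2).
$$
The exceptional units change with $Z$, and the absolute row sums of $D$ can be of order $\sqrt n$. The example includes dense spin-glass couplings and models beyond a phase transition. Theorems 4 and 5 apply without estimating $D$.

The table compares one-sided critical values.

| $\alpha$ | Independence, $z_\alpha$ | Theorem 4, $w_\alpha$ | $\sqrt{2\log(1/\alpha)}$ |
|---|---|---|---|
| 0.05 | 1.645 | 1.740 | 2.448 |
| 0.025 | 1.960 | 2.029 | 2.716 |
| 0.01 | 2.326 | 2.375 | 3.035 |

For a two-sided 95% interval, dropping independence increases the margin for sampling error by about 3.5%. If the value 1.960 is kept, the asymptotic coverage of a nonrandom effect is still at least 94%.

## 7. Extensions and discussion

First, the results apply to general estimating equations with unobserved variables, the setting of the augmented percentile bootstrap of Cui and Li (2025). Suppose that $\sum_i\mathbb E\{m_\theta(O_i,U_i)\mid O_{-i}\}=0$ almost surely, with each $U_i$ in a known set $\mathcal U$. For any vector $\lambda$, the score $\inf_{u\in\mathcal U}\lambda^\top m_\theta(\cdot,u)$ satisfies (5), provided it is measurable and integrable. Theorems 1 and 2 then give tests of $\theta$ for any number of equations, with no enlargement of $\mathcal U$.

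Second, Section 4 does not use the form of the observations, so a unit may be a matched set. Such grouping is necessary when the number treated is fixed within sets, because each individual's treatment is then determined by the others.

Three limitations remain. When $\tau_h$ is random, we bound its range and not its realized value. Theorem 4 requires the score and the reference propensity score to be chosen without the analysis sample. Theorem 5 removes that requirement but gives no root-$n$ guarantee. It would be useful to find the exact analogue of $H$ for scores optimized over several parameters on the same data.

## References

Bonvini, M. and Kennedy, E. H. (2022). Sensitivity analysis via the proportion of unmeasured confounding. *J. Amer. Statist. Assoc.* 117.

Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* 138.

Comets, F. and Janžura, M. (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. *J. Appl. Probab.* 35.

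Csiszár, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. *Ann. Probab.* 12.

Cui, H. and Li, X. (2025). Robust sensitivity analysis via augmented percentile bootstrap under simultaneous violations of unconfoundedness and overlap. arXiv:2509.13169.

Deb, N. (2025). Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *J. Amer. Statist. Assoc.* 118.

Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. *Math. Methods Statist.* 14.

Grünwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. *J. R. Stat. Soc. B* 86.

Halfin, S. and Whitt, W. (1981). Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* 29.

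Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Li, F., Morgan, K. L. and Zaslavsky, A. M. (2018). Balancing covariates via propensity score weighting. *J. Amer. Statist. Assoc.* 113.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). Combining e-values using demi-supermartingales. arXiv:2603.10329.

Owusu, J. and Avila Márquez, M. (2026). Causal identification under interference: the role of treatment assignment independence. arXiv:2604.22532.

Raghavachari, M. (1970). On a theorem of Bahadur on the rate of convergence of test statistics. *Ann. Math. Statist.* 41.

Rosenbaum, P. R. (2002). *Observational Studies*, 2nd ed. Springer.

Rosenbaum, P. R. and Rubin, D. B. (1983). The central role of the propensity score in observational studies for causal effects. *Biometrika* 70.

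Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* 8.

Stark, P. B. (2020). Sets of half-average nulls generate risk-limiting audits: SHANGRLA. In *Financial Cryptography and Data Security*. Springer.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *J. Amer. Statist. Assoc.* 101.

Tchetgen Tchetgen, E. J., Fulcher, I. R. and Shpitser, I. (2021). Auto-g-computation of causal effects on a network. *J. Amer. Statist. Assoc.* 116.

VanderWeele, T. J., Tchetgen Tchetgen, E. J. and Halloran, M. E. (2014). Interference and sensitivity analysis. *Statist. Sci.* 29.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

Wu, D. and Li, X. (2025). Sensitivity analysis for quantiles of hidden biases in matched observational studies. *J. Amer. Statist. Assoc.*

Zhao, Q., Small, D. S. and Bhattacharya, B. B. (2019). Sensitivity analysis for inverse probability weighting estimators via the percentile bootstrap. *J. R. Stat. Soc. B* 81.

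# Supplementary Material

## A1. Proof of theorems

### A1.1. Proof of Proposition 1

Bound the infimum in (4) by its value at the type's own $e$. This gives
$$
Kf_\tau(\omega)\le e(1-e)\{y_1-\tau-g(x,e)\}-(1-e)e\{y_0-g(x,e)\}+\nu^\top c(x,e).
$$
The terms in $g$ cancel, which proves (3).

For any valid score, (1) shows that the left-hand side of (5) equals $n\bar Q(Kf)$. By (3), this is at most $n\bar Q\{h(y_1-y_0-\tau)\}+n\nu^\top\bar Qc$, which is nonpositive under $\mathcal N_\tau$. ∎

### A1.2. Proof of Theorem 1

We need the following one-dimensional inequality.

**Lemma A1.** Let $\xi\ge-1$ be a bounded random variable, and let $A\subset[-1,\infty)$ be an upper interval, possibly empty. Let $a\in\mathbb R$ and $b\ge0$. Suppose that $\gamma(t)=a+bt$ for $t\notin A$, and that on $A$ the function $\gamma$ is nonnegative, nonincreasing and at most $a-b$. Then
$$
\operatorname{Cov}\{\xi,\gamma(\xi)\}\le b\,\mathbb E\big(\xi^2\,1\{\xi\notin A\}\big).
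$$

*Proof.* Write
$$
\gamma(t)=(a-b)+b(1+t)1\{t\notin A\}+r(t),\qquad r(t)=\{\gamma(t)-(a-b)\}1\{t\in A\}.
$$
The function $r$ is zero below $A$, and is nonpositive and nonincreasing on $A$. It is therefore nonincreasing everywhere, so $\operatorname{Cov}\{\xi,r(\xi)\}\le0$.

Let $q=\mathbb P(\xi\notin A)$. If $q=0$, we are done. Otherwise, let $m$ and $\sigma^2$ be the mean and variance of $\xi$ given $\xi\notin A$. Since $A$ is an upper interval, $-1\le m\le\mathbb E\xi$. Hence
$$
\operatorname{Cov}\big[\xi,(1+\xi)1\{\xi\notin A\}\big]=q\{\sigma^2+(m-\mathbb E\xi)(1+m)\}\le q\sigma^2\le\mathbb E\big(\xi^21\{\xi\notin A\}\big).\qquad∎
$$

**Proof of Theorem 1.** Assume for now that the $T_i$ are bounded.

First, we define the multiplier. For $t\in[-1,\infty)^n$, let $S=\sum_it_i$ and
$$
I=\int_0^1\prod_j(1+\lambda t_j)\,d\lambda,\qquad
a_i=\int_0^1\prod_{j\ne i}(1+\lambda t_j)\,d\lambda,\qquad
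b_i=\int_0^1\lambda\prod_{j\ne i}(1+\lambda t_j)\,d\lambda.
$$
Neither $a_i$ nor $b_i$ depends on $t_i$. We have $I=a_i+b_it_i$ and $0<J\le a_i-b_i\le I$ for every $i$. Integrating the derivative of the product with respect to $\lambda$ gives
$$
\sum_it_ia_i=\prod_j(1+t_j)-1. \tag{A1}
$$

Put $\kappa=1/\alpha-1$ and $R=\{t:p(t)\le\alpha\}=\{t:SJ\ge\kappa\}$. Both $S$ and $J$ are nondecreasing in every coordinate, and both are positive on $R$. Thus increasing a coordinate never leaves $R$. Define
$$
\Gamma(t)=\begin{cases}I,&t\notin R,\\ \kappa/S,&t\in R.\end{cases}
$$
On $R$, we have $0<\Gamma\le J\le a_i-b_i$ for every $i$.

Second, we condition on $\mathcal G_i$. This fixes all coordinates except $T_i$. As a function of that coordinate, $\Gamma$ satisfies the conditions of Lemma A1 with $(a,b)=(a_i,b_i)$. Writing $\Gamma=\Gamma(T)$, we obtain
$$
\mathbb E(T_i\Gamma)-\mathbb E\{\mathbb E(T_i\mid\mathcal G_i)\Gamma\}=\mathbb E\operatorname{Cov}(T_i,\Gamma\mid\mathcal G_i)\le\mathbb E\big(b_iT_i^2\,1\{T\notin R\}\big).
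$$
Summing over $i$ yields
$$
\mathbb E\Delta\le\mathbb E(M\Gamma),\qquad\text{where }\ \Delta=S\Gamma-1\{T\notin R\}\sum_ib_iT_i^2. \tag{A2}
$$

Third, we evaluate $\Delta$. On $R$, it equals $\kappa$. Off $R$, identity (A1) gives
$$
\Delta=\sum_iT_i(I-b_iT_i)=\prod_j(1+T_j)-1\ge-1.
$$
So $\Delta\ge\alpha^{-1}1\{T\in R\}-1$, and (A2) implies
$$
\mathbb P\{p(T)\le\alpha\}\le\alpha+\alpha\,\mathbb E(M\Gamma). \tag{A3}
$$
Since $\Gamma\ge0$, this proves the first claim of (i). Repeating the argument with $R$ replaced by the empty set gives $\mathbb E\prod_j(1+T_j)-1\le\mathbb E(MI)\le0$, which is the second claim.

For unbounded variables, replace $T_i$ by $\min(T_i,k)$, which can only decrease $M$. At each sample point, the truncated vector equals $T$ for all large $k$. Both claims therefore follow from Fatou's lemma.

Finally, for (ii), it suffices by (A3) to show that $\alpha\Gamma\le2$ on $[-1,1]^n$. There are three cases.

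- If $S\le1$, then $\Gamma\le I\le\int_0^1\exp(\lambda S)\,d\lambda<2$.
- If $S>1$ and $t\in R$, then $\Gamma=\kappa/S<1/\alpha$.
- If $S>1$ and $t\notin R$, let $i$ index a largest coordinate, and put $F(\lambda)=\prod_{j\ne i}(1+\lambda t_j)$. Since $t_i>0$ and $t_j/(1+\lambda t_j)\le t_j$, we have $F'\le SF$ on $[0,1)$. Integration by parts gives
$$
\int_0^1F=1+\int_0^1(1-\lambda)F'\le1+SJ<1/\alpha.
$$
Hence $\Gamma=I\le2\int_0^1F<2/\alpha$. ∎

### A1.3. Proof of Proposition 2 and Theorem 2

**Proof of Proposition 2.** By passing to subsequences, it suffices to consider vectors with $V\to\infty$ and $W\to w\in[-\infty,\infty]$. If $W\le0$, then $p=H(W)=1$, so we may assume $W>0$. Let $i$ index a largest coordinate. The substitution $\lambda=u/\sqrt V$ gives
$$
SJ=W\int_0^{\sqrt V}\Big(1-\frac u{\sqrt V}\Big)\prod_{j\ne i}\Big(1+\frac{ut_j}{\sqrt V}\Big)\,du.
$$
For fixed $u$, the logarithm of the product is $uW-u^2/2+o(1)$, because $|t_j|\le1$.

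If $w=\infty$, Fatou's lemma gives $SJ\to\infty$, so both $p$ and $H(W)$ tend to zero. If $w<\infty$, use $t_i>0$ and the inequality $1+x\le\exp(x-x^2/4)$ for $|x|\le1$. These bound the integrand by $\exp(uW-u^2/4)$. By dominated convergence,
$$
SJ\to w\int_0^\infty\exp(uw-u^2/2)\,du=\frac{w\Phi(w)}{\phi(w)}.
$$
Hence $p\to H(w)$. ∎

**Proof of Theorem 2.** Choose $\eta_n\to0$ so slowly that, with $\ell_n=\eta_n\sqrt n$,
$$
\ell_n^{-1}\mathbb EM_+\to0\qquad\text{and}\qquad\varepsilon_n=\ell_n^{-2}\sum_i\mathbb E\big(T_i^21\{|T_i|>\ell_n\}\big)\to0.
$$
Let $T_i'$ be $T_i/\ell_n$ clipped to $[-1,1]$, and let $M'=\sum_i\mathbb E(T_i'\mid\mathcal G_i)$. Since $\ell_nT_i'\le T_i+|T_i|1\{|T_i|>\ell_n\}$, we have
$$
\mathbb EM'_+\le\ell_n^{-1}\mathbb EM_++\varepsilon_n\to0.
$$

With probability at least $1-\varepsilon_n$, no coordinate is clipped. Moreover, $V/\ell_n^2\to\infty$ in probability. Proposition 2 therefore gives $p(T')-H(W)\to0$ in probability. For any $\alpha\in(H(w),1)$, Theorem 1(ii) now yields
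$$
\mathbb P(W\ge w)\le\mathbb P\{p(T')\le\alpha\}+o(1)\le\alpha+o(1).
$$
Letting $\alpha\downarrow H(w)$ completes the proof. ∎

### A1.4. Proof of Theorem 3

The *level* $N$ of a point in $\{-1,1\}^n$ is its number of positive coordinates, so $W=(2N-n)/\sqrt n$. Two points are neighbors if they differ in one coordinate.

**Lemma A2.** If $(2k_n-n)/\sqrt n\to w\in(0,\infty)$, there are laws in $\mathcal M_n$ with $\liminf_n\mathbb P(N=k_n)\ge H(w)$.

*Proof.* Write $k=k_n$. We first find a subset $\mathcal C$ of level $k$ with two properties. It has at least $\{1/2-o(1)\}\binom nk$ elements, and each point of level $k-1$ has at most half of its $n-k+1$ upper neighbors in $\mathcal C$.

Keep each point of level $k$ independently with probability $1/2-n^{-1/3}$. Call a point of level $k-1$ bad if more than half of its upper neighbors are kept. By Hoeffding's inequality, a given point is bad with probability at most $\zeta_n=\exp\{-2(n-k+1)n^{-2/3}\}$. Delete all upper neighbors of bad points, which ensures the second property. Each point of level $k$ survives with probability at least $1/2-n^{-1/3}-k\zeta_n$. Some realization therefore has the first property as well.

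Now give weight $1$ to every point of level at most $k-1$, weight $\beta=n/(2k-n)$ to every point of $\mathcal C$, and weight $0$ to all other points. Normalize these weights to a probability law. Let $q_i=\mathbb P(T_i=1\mid T_j:j\ne i)$. The condition $M\le0$ is equivalent to $\sum_iq_i\le n/2$, which we check on the support.

- At levels up to $k-2$, every $q_i$ equals $1/2$.
- At level $k-1$, the $k-1$ positive coordinates have $q_i=1/2$. At most $(n-k+1)/2$ of the negative coordinates have $q_i>0$. The sum is therefore at most $n/2$.
- On $\mathcal C$, the $k$ positive coordinates have $q_i=\beta/(1+\beta)=n/(2k)$, and the others have $q_i=0$. The sum equals $n/2$.

By the de Moivre–Laplace theorem, the total weight below level $k$ is $2^n\{\Phi(w)+o(1)\}$, and $\binom nk\sim2^{n+1}\phi(w)/\sqrt n$. Since $\beta\sim\sqrt n/w$, the weight of $\mathcal C$ is at least $2^n\{\phi(w)/w-o(1)\}$. Its share of the total is thus at least $H(w)-o(1)$. ∎

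**Proof of Theorem 3.** For (i), the upper bounds follow from Theorems 1 and 2. Lemma A2 with $k_n=\lceil(n+w\sqrt n)/2\rceil$ gives the first lower bound.

For the second lower bound, use the same laws with $w>w_\alpha$. By Proposition 2, $p(T)\to H(w)<\alpha$ on $\{N=k_n\}$. The rejection probability is therefore at least $H(w)-o(1)$. Now let $w\downarrow w_\alpha$.

For (ii), let $\chi_n$ be the test functions. Averaging over permutations preserves level and power, so we may assume that $\chi_n$ depends only on $N$. Let $\mathbb E_\mu$ refer to i.i.d. signs with mean $\mu/\sqrt n$. The likelihood ratio against $\mu=0$ is $G_n(W)$, where
$$
G_n(w)=(1-\mu^2/n)^{n/2}\Big(\frac{1+\mu/\sqrt n}{1-\mu/\sqrt n}\Big)^{w\sqrt n/2}.
$$
This function is increasing, and it converges locally uniformly to $\exp(\mu w-\mu^2/2)$. With $\chi_n^*=1\{W>z_\alpha\}$,
$$
\mathbb E_0\big[(\chi_n^*-\chi_n)\{G_n(W)-G_n(z_\alpha)\}\big]=\mathbb E_\mu(\chi_n^*-\chi_n)-G_n(z_\alpha)\,\mathbb E_0(\chi_n^*-\chi_n). \tag{A4}
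$$
The integrand on the left is nonnegative. Also, $\mathbb E_0\chi_n\le\alpha$, $\mathbb E_0\chi_n^*\to\alpha$ and $\mathbb E_\mu\chi_n^*\to\Phi(\mu-z_\alpha)$. If (ii) fails, then (A4) tends to zero along a subsequence.

Fix a nondegenerate compact interval inside $(\max(z_\alpha,0),w_\alpha)$. For large $n$, both its null probability and the values of $G_n-G_n(z_\alpha)$ on it are bounded away from zero. Along the subsequence, there are thus levels $k_n$ with $(2k_n-n)/\sqrt n$ in this interval and $\chi_n(k_n)\to1$. Along a further subsequence, $(2k_n-n)/\sqrt n\to w\in(0,w_\alpha)$. Lemma A2 then gives laws in $\mathcal M_n$ under which $\liminf\mathbb E\chi_n\ge H(w)>\alpha$, a contradiction. ∎

### A1.5. Proof of Theorem 4 and Proposition 3

**Proof of Theorem 4.** We may assume that $\tau=\tau_h^+$ is finite. Then $\mathcal N_\tau$ holds, and Proposition 1 gives $M\le0$ for $T_i=f_\tau(O_i)$ and $\mathcal G_i=\sigma(O_{-i})$.

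The event $L>\tau$ implies $p_\tau\le\alpha$, so (i) follows from Theorem 1. The event $L'>\tau$ implies $W_\tau\ge w_\alpha$. Under the conditions of (ii), $|f_\tau(O_i)|$ is at most $|Y_i|$ plus a constant, so the Lindeberg condition holds. Thus (ii) follows from Theorem 2.

For (iii), we embed the problem of Theorem 3 in the causal model. Define
$$
h_\Lambda=\frac{\Lambda}{(1+\Lambda)^2},\qquad\nu=\frac1{4(1-2\delta)},\qquad d(1)=\frac\nu{h_\Lambda},\qquad d(-1)=-1.
$$
Given a random $T\in\{-1,1\}^n$, set $X_i=T_i$, $Y_i(0)=0$ and $Y_i(1)=d(X_i)$. Conditionally on $T$, generate the pairs $(U_i,Z_i)$ independently as follows.

- If $X_i=-1$, set $U_i=1/2$.
- If $X_i=1$, let $U_i$ equal $0$ or $1$ with probability $\delta$ each, and $1/(1+\Lambda)$ or $\Lambda/(1+\Lambda)$ with probability $1/2-\delta$ each.
- Given $U_i$, draw $Z_i\sim\mathrm{Bernoulli}(U_i)$.

Then $e_i=U_i$, and the law of $X_i$ given $O_{-i}$ is that of $T_i$ given the other signs. If the law of $T$ is in $\mathcal M_n$, then $q=\bar P(x=1)\le1/2$ almost surely. Therefore
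$$
\bar Q(B_\Lambda)=2\delta q\le\delta,\qquad\bar Q\{h(y_1-y_0)\}=q(1-2\delta)\nu-\frac{1-q}4=\frac{2q-1}4\le0,
$$
so $\mathcal N_0$ holds.

Take $g(x,e)=(1-e)d(x)$ in (4). Under either treatment,
$$
f_0(O_i)=\inf_e\big[e(1-e)d(X_i)+\nu1_{B_\Lambda}(X_i,e)\big]-\nu\delta.
$$
This equals $\nu(1-\delta)$ if $X_i=1$, and $-1/4-\nu\delta=-\nu(1-\delta)$ if $X_i=-1$. Hence $W_0=W$, and the first claim of (iii) follows from Theorem 3(i). The matching upper bound is Theorem 2.

Given $T$, the remaining data have a known distribution. Every level-$\alpha$ test of $\mathcal N_0$ therefore induces a randomized level-$\alpha$ test on $\mathcal M_n$ with the same power. The second claim follows from Theorem 3(ii). ∎

**Proof of Proposition 3.** For $|y|\le1$, the stated score is (4) with $\tau=0$, $g=0$ and $\nu=1$, so it is valid.

Fix any signs $y_i$, and set $Y_i(1)=Y_i(0)=y_i$. Let the vector with coordinates $T_i=(2Z_i-1)y_i$ be uniform on $\{N\ge k\}$, where $k=\lceil(n+w\sqrt n)/2\rceil$. Then $W_0\ge w$ always. If $N>k$, changing any one treatment gives an equally likely assignment, so every $e_i$ equals $1/2$. Finally,
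$$
\mathbb P(N=k)=\binom nk\Big/\sum_{j\ge k}\binom nj=O(n^{-1/2}).\qquad∎
$$

### A1.6. Proof of Theorem 5

For (i), let $s_k$ be the essential supremum of $\bar P\exp\psi_k$. The variables $T_i=\exp\{\psi_k(O_i)\}/s_k-1$ satisfy the conditions of Theorem 1(i). Hence
$$
E^*=\sum_k2^{-k}\prod_i\frac{\exp\psi_k(O_i)}{s_k}
$$
has expectation at most one. If $\bar P\in\mathcal P$ almost surely, then $s_k\le\sup_{P'\in\mathcal P}P'\exp\psi_k$ for every $k$, so $E_n(\mathcal P)\le E^*$. All the claims in (i) therefore hold on the single event $\{E^*<1/\alpha\}$. By Markov's inequality, this event has probability at least $1-\alpha$.

For (ii), keep one term of $E_n$ at a time and use the density of the $\psi_k$. This gives
$$
\liminf_n\frac1n\log E_n(\mathcal P)\ge\sup_\psi\inf_{P'\in\mathcal P}\{P\psi-\log P'\exp\psi\},
$$
where $\psi$ ranges over all continuous functions. The expression in braces is continuous and concave in $\psi$. It is continuous and convex in $P'$, which ranges over a compact convex set. Under these conditions, the minimax theorem of Sion (1958) allows the supremum and infimum to be exchanged. The Donsker–Varadhan formula,
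$$
\sup_\psi\{P\psi-\log P'\exp\psi\}=\mathrm{KL}(P\,\|\,P'),
$$
then proves the lower bound.

Optimality follows from the argument of Raghavachari (1970). Take $P'\in\mathcal P$ with $d=\mathrm{KL}(P\|P')<\infty$, and let $\ell_n=\sum_i\log(dP/dP')(O_i)$. For any $\varepsilon>0$, a change of measure and the validity of $p_n$ under $P'$ give
$$
P^n\big[p_n\le\exp\{-n(d+2\varepsilon)\},\ \ell_n\le n(d+\varepsilon)\big]\le\exp(-n\varepsilon).
$$
The Borel–Cantelli lemma and the strong law yield $\limsup_nn^{-1}\log(1/p_n)\le d$ almost surely. Apply this along a sequence of $P'$ approaching the infimum.

For (iii), the space of types is compact, and the constraints defining $\mathcal P_\tau$ are linear and weakly lower semicontinuous in $Q$. The map $Q\mapsto QK$ is linear and weakly continuous. So $\mathcal P_\tau$ is convex and weakly compact.

Let $\tau<\tau_{\rm sharp}(P)$. Then $P\notin\mathcal P_\tau$. Since $\mathcal P_\tau$ is closed, Pinsker's inequality gives $\inf_{P'\in\mathcal P_\tau}\mathrm{KL}(P\|P')>0$. By (ii), $E_n(\mathcal P_\tau)\to\infty$. Because $h\ge0$, the sets $\mathcal P_\tau$ increase with $\tau$, so $E_n(\mathcal P_\tau)$ is nonincreasing in $\tau$. Thus $L^*\ge\tau$ for all large $n$. Letting $\tau\uparrow\tau_{\rm sharp}(P)$ proves (iii). ∎
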